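\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Shelah's dichotomy in continuous logic]
{Idempotent relations and Shelah's dichotomy in continuous and positive logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\FC}{\mathfrak C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SOP}{\mathrm{SOP}}
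\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\begin{abstract}
We prove Shelah's dichotomy for continuous logic: a complete metric theory is
unstable if and only if it has the independence property or the strict order
property. The latter means that some instances of a definable predicate form a
pointwise increasing chain with a uniform gap. Equivalently, some
type-definable strict partial order has an infinite chain. We obtain the order
as an idempotent relation on infinite blocks of an indiscernible sequence.

The same argument proves the dichotomy for all positive theories, without
thickness. In the appendix we show that the order cannot be taken linear.
\end{abstract}
\maketitle

\section{Introduction}
Instability in a first-order theory has two sources, randomness and order.
Shelah's theorem says that a complete theory is unstable if and only if it has
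the independence property (IP) or the strict order property (SOP)
\cite{She71}, \cite[Theorem~II.4.7]{She90}. Its proof changes a finite pattern
of truth values one transposition at a time, and reads off an inclusion of
definable sets at the first inconsistent pattern. For real-valued formulas this
gives only an inclusion up to an error, and errors accumulate under
composition. Whether the theorem itself survives in continuous logic has
remained open.

Let $T$ be a complete continuous theory. A \emph{definable predicate} is a
uniform limit of formulas, and may involve countably many variables. We say that
$T$ has the \emph{strict order property} if there are a definable predicate
$\psi(x;z)$, tuples $(b_j)_{j<\omega}$ and $\varepsilon>0$ such that, for every
$j$,
\begin{equation}\label{eq:sop}
 \psi(x;b_j)\leqslant\psi(x;b_{j+1})\ \text{ for all }x,
 \qquad
 \sup_x\bigl(\psi(x;b_{j+1})-\psi(x;b_j)\bigr)\geqslant\varepsilon .
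\end{equation}
For a two-valued formula this is Shelah's definition. Condition \eqref{eq:sop}
is equivalent to the existence of a type-definable strict partial order with an
infinite chain (Proposition~\ref{prop:equivalence}).

Ben Yaacov proposed a weaker notion in \cite[Question~4.14]{BY13}. Hanson showed
that it is equivalent to instability, and studied stronger notions by means of
definable quasi-metrics \cite[pp.~485--490]{Han}; see the account in
\cite[Remark~3.4]{Kha22}. Khanaki proved a dichotomy with a weak form of SOP
\cite{Kha19}, and Keisler gave another substitute \cite[Section~9]{Kei22}.
Dmitrieva, Gallinaro and Kamsma proved that a thick positive theory is unstable
if and only if it has IP or $\SOP_1$ \cite[Theorem~1.4]{DGK}. For exact
monotonicity, Khanaki argued from the structure of Baire class one functions
that no analogue of Shelah's theorem should be expected, and conjectured that it
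fails \cite[Sections~1 and~5]{Kha22}. We show that the analogue for definable
predicates holds.

\begin{theorem}\label{thm:main}
For a complete continuous theory $T$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is unstable;
\item $T$ has IP or SOP.
\end{enumerate}
More precisely, suppose that $T$ is NIP and that $\varphi(x;y)$ is an unstable
formula. Then there are a definable predicate $\psi(x;z)$, with the same finite
tuple $x$, and tuples $(c_i,b_i)_{i\in\Q}$ such that
$\psi(x;b_i)\leqslant\psi(x;b_j)$ for all $x$ whenever $i<j$, and
\[
 \psi(c_i;b_j)=0\quad(j<i),\qquad \psi(c_i;b_j)=1\quad(j\geqslant i).
\]
\end{theorem}

Khanaki's definition of SOP \cite[Definition~3.3]{Kha22} requires the witness to
be a formula in finitely many variables, and so refers to a particular language.
Passing to canonical parameters gives a witness of that form.

\begin{cor}\label{cor:eq}
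If a complete continuous theory $T$ is unstable and NIP, then an atomic formula
of $T^{\eq}$ has SOP in the sense of \cite{Kha22}.
\end{cor}

Thus Khanaki's conjecture is false once definable predicates or imaginaries are
allowed. We do not decide whether the witness can always be a finitary formula
of the original language. Any counterexample to that version ceases to be one
after a single imaginary sort is added.

For a positive theory we take the existence of a type-definable strict partial
order with an infinite chain as the definition of SOP. The next theorem
strengthens \cite[Theorem~1.4]{DGK} in two ways: it removes thickness, and it
replaces $\SOP_1$ by SOP.

\begin{theorem}\label{thm:positive}
A positive theory with the joint continuation property has the order property if
and only if it has IP or SOP.
\end{theorem}

Both theorems come from one technical result, valid in either logic. A
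\emph{block} is a sequence indexed by $\omega$, and $+$ denotes concatenation.

\begin{proposition}\label{prop:intro}
Let $T$ be NIP and unstable. There is an infinite indiscernible sequence $I+J$
such that the relation on blocks
\[
 R(A,A')\iff \exists K\ \bigl(I+A+K+J\text{ and }I+K+A'+J
 \text{ are indiscernible}\bigr),
\]
where $K$ ranges over blocks, is type-definable, has an infinite chain, and
satisfies
\[
 R\circ R=R,\qquad R\cap R^{-1}=\varnothing .
\]
\end{proposition}

The proof has a parallel in Hoffmann's work on idempotent measures
\cite{Hof26}. There, idempotence allows independent samples to be regrouped into
blocks without changing their law. An idempotent that differs from its image
under inversion then produces a forbidden configuration, which is detected by a
separating continuous function. Here no idempotent is given, so we construct one
from blocks. Composition of relations takes the place of convolution, and the
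converse relation takes the place of inversion. No result of \cite{Hof26} is
needed.

The closest earlier argument is Simon's construction of linear quasi-orders in
classical NIP theories \cite[Section~5]{Sim21}. We take from it the insertion of
infinite sequences into a cut, and the use of NIP to reach a maximal
configuration. Simon obtains transitivity from the two-valuedness of formulas.
We obtain it by treating a block as a new parameter, making it maximal in its
turn, and repeating this $\omega$ times. The argument involves all formulas of
the theory. For this reason it does not conflict with the function-space
obstructions in \cite{Kha22}, which concern the instances of one formula.

Section~\ref{sec:preliminaries} sets up a common language for the two logics and
passes from orders to monotone predicates. Section~\ref{sec:blocks} contains the
only use of NIP. In Section~\ref{sec:main} we construct the idempotent and
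deduce the theorems, together with a local version. Appendix~\ref{app:linear}
shows that Simon's theorem, unlike Shelah's, fails in continuous logic.

\medskip\noindent
\textbf{Use of AI.} This text, including its proofs, was produced by an AI
system.

\section{Preliminaries}\label{sec:preliminaries}

We fix a monster model $\FC$ of $T$. Parameter sets, tuples and index orders are
small. Our references are \cite{BU10} for continuous logic and \cite{DGK} for
positive logic.

\subsection{Conditions}
In the positive case, $T$ has the joint continuation property, $\FC$ is
existentially closed, and a \emph{condition} is a positive formula. In the
continuous case, $T$ is complete and a \emph{condition} is an expression
$\theta=0$, where $\theta$ is a $[0,1]$-valued formula. In both cases conditions
are closed under $\wedge$, $\vee$ and $\exists$. In the continuous case these
are given by $\max$, $\min$ and $\inf$.

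Two conditions are \emph{contradictory} if no tuple of $\FC$ satisfies both. The
type $\tp(a/C)$ is the set of conditions over $C$ satisfied by $a$. A set is
\emph{type-definable} if it is defined by a small set of conditions. We use the
following standard properties.

\begin{fact}\label{fact:monster}
\begin{enumerate}[(i)]
\item A small, finitely satisfiable set of conditions with parameters is
satisfiable. Hence a projection of a $C$-type-definable set is
$C$-type-definable.
\item Tuples with the same type over $C$ are conjugate over $C$.
\item If $a$ does not satisfy a parameter-free condition $\theta$, then $a$
satisfies a parameter-free condition contradictory to $\theta$. Hence every
realization of $\tp(a/C)$ has the same type as $a$ over $C$.
\end{enumerate}
\end{fact}

In the continuous case, (iii) says that if $\theta(a)>0$, then
$\theta(a)\geqslant r$ for some rational $r>0$.

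\subsection{Dividing lines}
\begin{definition}\label{def:lines}
Let $\theta(u;w)$ and $\theta'(u;w)$ be contradictory conditions.
\begin{enumerate}[(i)]
\item They witness the \emph{order property} (OP) if there are
$(a_i,d_i)_{i<\omega}$ such that $\theta(a_i;d_j)$ holds for $i<j$ and
$\theta'(a_i;d_j)$ holds for $i\geqslant j$.
\item They witness IP if there are $(a_i)_{i<\omega}$ and
$(d_\sigma)_{\sigma\in2^\omega}$ such that $\theta(a_i;d_\sigma)$ holds when
$\sigma(i)=0$ and $\theta'(a_i;d_\sigma)$ holds when $\sigma(i)=1$.
\end{enumerate}
We say that $T$ has SOP if some type-definable, transitive and irreflexive
relation $R$ has an infinite \emph{chain}, that is, a sequence $(a_i)$ with
$R(a_i,a_j)$ for all $i<j$.
\end{definition}

In continuous logic, (i) and (ii) are the usual notions. Indeed, by compactness
the maximum of two formulas with disjoint zero sets is bounded away from $0$. In
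both logics, instability is equivalent to OP
\cite[Sections~7 and~8]{BU10}, \cite[Section~3]{DGK}.

Recall that $T$ has $\SOP_2$ if there are a condition $\chi(x;u)$ and tuples
$(u_\eta)_{\eta\in2^{<\omega}}$ such that the conditions $\chi(x;u_\eta)$ are
consistent along branches, while all incomparable pairs $(u_\eta,u_\nu)$ satisfy
one fixed condition contradictory to $\exists x(\chi(x;u)\wedge\chi(x;u'))$.
This property implies $\SOP_1$ \cite[Theorem~1.1]{DGK}.

\begin{lemma}\label{lem:easy}
Each of IP and SOP implies OP. Moreover, SOP implies $\SOP_2$.
\end{lemma}
\begin{proof}
For IP, take $d_j=d_\sigma$, where $\sigma(i)=0$ exactly when $i<j$.

Let $R$ witness SOP. By compactness it has a chain $(a_i)_{i\in\Q}$. Since $R$
has no cycles, some finite conjunction $\theta(y,y';d)$ of its defining
conditions has no cycles of length $2$ or $3$. Apply
Fact~\ref{fact:monster}(iii) to the condition on $w$ which says that
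$\theta(y,y';w)$ has such a cycle, and conjoin the resulting condition to
$\theta$. We may thus assume that no instance of $\theta$ has such a cycle. Then
$\theta(y,y';w)$ and $\theta(y',y;w)$ are contradictory, and the tuples
$a_{2i+1}$ and $a_{2j}d$ witness OP.

For $\SOP_2$, choose rational intervals $[l_\eta,r_\eta]$ of positive length
which are nested along branches and disjoint for incomparable nodes. Consider
the conditions $\theta(a_{l_\eta},x;d)\wedge\theta(x,a_{r_\eta};d)$. They are
consistent along branches. If $\eta$ and $\nu$ are incomparable, then
$\theta(a_{r_\eta},a_{l_\nu};d)\vee\theta(a_{r_\nu},a_{l_\eta};d)$ holds, and a
common solution would close a $3$-cycle. This disjunction, together with
equality of the two parameters $w$, is the required fixed condition.
\end{proof}

\subsection{Monotone predicates}
In this subsection $T$ is continuous. A definable predicate over $C$ is the same
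thing as a continuous function from a type space over $C$ to $[0,1]$. It depends
on countably many variables and parameters. By the Tietze theorem it is an
instance of a parameter-free definable predicate.

\begin{fact}[{Nachbin \cite[Chapter~I]{Nac65}}]\label{fact:nachbin}
Let $\preccurlyeq$ be a preorder with closed graph on a compact Hausdorff space
$X$. Let $F_0,F_1\subseteq X$ be disjoint closed sets, with $F_0$ downward closed
and $F_1$ upward closed. Then some continuous order-preserving map $X\to[0,1]$
is $0$ on $F_0$ and $1$ on $F_1$.
\end{fact}

The case of a preorder reduces to that of a partial order by passing to the
quotient by the associated closed equivalence relation.

\begin{lemma}\label{lem:separation}
Let $R(y,y')$, $P(x;y)$ and $N(x;y)$ be type-definable over $C$. Suppose that
$R$ is transitive, that $P$ and $N$ are disjoint, and that
\[
 P(c;a)\wedge R(a,a')\ \Longrightarrow\ P(c;a').
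\]
Then there is a definable predicate $\psi(x;y)$ over $C$ which is $0$ on $N$ and
$1$ on $P$, and such that $\psi(c;a)\leqslant\psi(c;a')$ for all $c$ whenever
$R(a,a')$.
\end{lemma}
\begin{proof}
For $q,q'\in S_{xy}(C)$, put $q\preccurlyeq q'$ if either $q=q'$, or there are
$c,a,a'$ with
\[
 (c,a)\models q,\qquad (c,a')\models q',\qquad R(a,a').
\]
This relation is closed, since it is the union of the diagonal and a continuous
image of a closed subset of $S_{xyy'}(C)$.

It is also transitive. Let $(c,a,a')$ witness $q\preccurlyeq q'$, and let
$(d,b,b')$ witness $q'\preccurlyeq q''$. After applying an automorphism over
$C$, we may assume that $(d,b)=(c,a')$. Then $(c,a,b')$ witnesses
$q\preccurlyeq q''$.

Let $F_1$ be the set of types of elements of $P$. It is closed, and it is upward
closed by hypothesis. Let $F_0$ be the downward closure of the set of types of
elements of $N$. It is closed by compactness. It is disjoint from $F_1$, because
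$F_1$ is upward closed and contains no type of an element of $N$. Now apply
Fact~\ref{fact:nachbin}.
\end{proof}

The following equivalence is presumably known to experts; compare the treatment
of quasi-metrics in \cite{Han}.

\begin{proposition}\label{prop:equivalence}
A continuous theory has SOP in the sense of Definition~\ref{def:lines} if and
only if some definable predicate satisfies \eqref{eq:sop}.
\end{proposition}
\begin{proof}
Given \eqref{eq:sop}, let $R(z,z')$ say that
\[
 \sup_x\bigl(\psi(x;z)-\psi(x;z')\bigr)\leqslant0
 \quad\text{and}\quad
 \sup_x\bigl(\psi(x;z')-\psi(x;z)\bigr)\geqslant\varepsilon .
\]
This relation is type-definable, transitive and irreflexive, and $(b_j)$ is a
chain.

Conversely, let $R$ be a type-definable strict order with a chain
$(a_i)_{i\in\Q}$. Apply Lemma~\ref{lem:separation} with $P(x;y)=R(x,y)$ and
$N(x;y)=R(y,x)$. The functions $\psi(x;a_j)$ increase with $j$. At
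$x=a_{j+1/2}$ we have $\psi(x;a_j)=0$ and $\psi(x;a_{j+1})=1$. Discard the unused
variables, and append the countably many parameters of $\psi$ to each $a_j$.
This gives \eqref{eq:sop}.
\end{proof}

\section{A stabilization lemma for blocks}\label{sec:blocks}

Let $I=(e_i)_{i<\omega}$ be an indiscernible sequence, and put
$p_n=\tp(e_0,\ldots,e_{n-1})$. For increasing tuples $\bar a,\bar b$ from a
sequence, $\bar a<\bar b$ means that all of $\bar a$ precedes all of $\bar b$.

\begin{definition}\label{def:dependent}
The sequence $I$ is \emph{dependent} if there are no $m\geqslant1$ and
contradictory conditions $\theta(y_0,\ldots,y_{m-1};w)$,
$\theta'(y_0,\ldots,y_{m-1};w)$ with the following property. For every $n$ there
are a tuple $d$ and increasing $m$-tuples $\bar a_0<\cdots<\bar a_{2n-1}$ from
$I$ such that
\[
 \theta(\bar a_{2i};d)\wedge\theta'(\bar a_{2i+1};d)\qquad(i<n).
\]
Contradictory conditions $\varphi^-(x;y)$ and $\varphi^+(x;y)$ \emph{cut} $I$ at
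a tuple $c$ if $\varphi^-(c;y)$ holds on $I$, and $\varphi^+(c;y)$ holds on some
block $A$ such that $I+A$ is indiscernible.
\end{definition}

Here a condition \emph{holds on} a sequence if it holds at each of its terms.
Dependence of $I$ is determined by $(p_n)_{n<\omega}$.

\begin{lemma}\label{lem:start}
If $T$ is NIP, every indiscernible sequence is dependent. If
$\varphi^+(x;y),\varphi^-(x;y)$ witness OP, they cut some indiscernible
sequence.
\end{lemma}
\begin{proof}
Suppose that $m,\theta,\theta'$ show that $I$ is not dependent. Put
$\bar e_i=(e_{mi},\ldots,e_{mi+m-1})$. For $\sigma\in2^n$, the tuple
$(\bar e_i)_{i<n}$ has the same type as $(\bar a_{2i+\sigma(i)})_{i<n}$. So some
conjugate of $d$ realizes the pattern $\sigma$ on $(\bar e_i)_{i<n}$. By
compactness, $\theta$ and $\theta'$ witness IP.

For the second statement, compactness and the Erd\H{o}s--Rado theorem give an
indiscernible sequence $(c_i,e_i)_{i<\omega+\omega}$ such that
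$\varphi^+(c_i;e_j)$ holds for $i<j$ and $\varphi^-(c_i;e_j)$ holds for
$i\geqslant j$; see \cite[Sections~2 and~3]{DGK}. Take $I=(e_i)_{i<\omega}$,
$c=c_\omega$ and $A=(e_{\omega+1+n})_{n<\omega}$.
\end{proof}

A \emph{tail} is a sequence $J$, possibly empty, such that $I+J$ is
indiscernible. A sequence $K$ \emph{fills} $J$ if $I+K+J$ is indiscernible. This
means that, for every $n$, all increasing $n$-tuples from $I+K+J$ realize $p_n$.
Consequently:
\begin{itemize}
\item for sequences $K$ of a given order type, filling $J$ is type-definable
over $IJ$;
\item two sequences of the same order type which fill $J$ are conjugate over
$IJ$;
\item a subsequence of a sequence which fills $J$ also fills $J$.
\end{itemize}
A tail $J'$ \emph{extends} $J$ if $J$ is a final segment of $J'$. In that case
every sequence filling $J'$ fills $J$. The union of a chain of tails under
extension is a tail, and a sequence fills the union if and only if it fills
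every member of the chain.

\begin{lemma}\label{lem:limit}
Let $D$ be a set containing $I$. There is a sequence $L$, of any prescribed
order type, with the following properties.
\begin{enumerate}[(i)]
\item If a condition $\theta(y_0,\ldots,y_{m-1})$ over $D$ holds for all
increasing $m$-tuples from $(e_i)_{i\geqslant n}$ for some $n$, then it holds for
all increasing $m$-tuples from $L$.
\item If $K$ fills a tail $J$ and $KJ\subseteq D$, then $L+K$ fills $J$.
\end{enumerate}
In particular, every tail is filled by sequences of all order types.
\end{lemma}
\begin{proof}
Finitely many of the requirements in (i) are met by sufficiently late terms of
$I$. So $L$ exists by compactness.

For (ii), let $(\bar e,\bar l,\bar k,\bar\jmath)$ be an increasing $n$-tuple from
$I+L+K+J$, split according to the four summands, and let $\theta\in p_n$. Since
$I+K+J$ is indiscernible, $\theta(\bar e,\bar y,\bar k,\bar\jmath)$ holds for all
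increasing tuples $\bar y$ from the part of $I$ after $\bar e$. By (i) it holds
for $\bar l$. The last assertion is the case where $K$ is empty.
\end{proof}

Let $\Phi$ be a small set of conditions $\theta(y_0,\ldots,y_{m-1};d)$ with
parameters, where $m\geqslant1$ may vary. A sequence is
\emph{$\Phi$-homogeneous} if every condition in $\Phi$ holds for all its
increasing tuples of the appropriate length.

The next lemma is a form of the familiar maximal alternation argument. Its
conclusion is exact even in continuous logic. The reason is that an infinite
homogeneous block can give up a finite tuple, to record an alternation, and
remain infinite and homogeneous.

\begin{lemma}\label{lem:stabilization}
Suppose that $I$ is dependent and that some $\Phi$-homogeneous block fills the
tail $J$. Then $J$ extends to a tail $J'$ such that:
\begin{enumerate}[(i)]
\item some $\Phi$-homogeneous block fills $J'$;
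\item if $A,A'$ are blocks, $A+A'$ fills $J'$ and $A$ is $\Phi$-homogeneous, then
$A'$ is $\Phi$-homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no extension of $J$ satisfies both (i) and (ii). Let $\kappa$ be an
uncountable regular cardinal greater than $|\Phi|$ and greater than the number
of parameter-free conditions. We construct a chain of tails
$(J_\alpha)_{\alpha\leqslant\kappa}$, each satisfying (i), with $J_0=J$.

At a limit stage take the union. The assertion that a block is
$\Phi$-homogeneous and fills the union is a set of conditions. Any finite part
of it mentions only terms of one earlier tail, and so is satisfiable. Hence the
union satisfies (i).

Given $J_\alpha$, choose blocks $A,A'$ for which (ii) fails. There are
$\theta_\alpha(\bar y;d_\alpha)\in\Phi$ and an increasing tuple $\bar a'_\alpha$
from $A'$ at which this condition fails. By Fact~\ref{fact:monster}(iii), choose
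$\theta'_\alpha(\bar y;w)$ contradictory to $\theta_\alpha(\bar y;w)$ such that
$\theta'_\alpha(\bar a'_\alpha;d_\alpha)$ holds.

There are a block $B$ and a finite sequence $\bar a_\alpha$, of the same length
as $\bar a'_\alpha$, such that
\[
 B+\bar a_\alpha\text{ is }\Phi\text{-homogeneous},\qquad
 B+\bar a_\alpha+\bar a'_\alpha\text{ fills }J_\alpha .
\]
Indeed, any finite part of this requirement is met by interpreting the finitely
many relevant terms of $B+\bar a_\alpha$ as an initial segment of $A$. Put
\[
 J_{\alpha+1}=\bar a_\alpha+\bar a'_\alpha+J_\alpha .
\]
This is a tail, and it is filled by the $\Phi$-homogeneous block $B$. Moreover,
$\theta_\alpha(\bar a_\alpha;d_\alpha)$ holds.

By the choice of $\kappa$, there are $\alpha_0<\alpha_1<\cdots$ for which the
triple $(\theta_\alpha,\theta'_\alpha,d_\alpha)$ takes the same value
$(\theta,\theta',d)$. For every $n$, we have
\[
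 \bar a_{\alpha_{n-1}}<\bar a'_{\alpha_{n-1}}<\cdots
 <\bar a_{\alpha_0}<\bar a'_{\alpha_0}
\]
in $J_\kappa$, and these tuples satisfy $\theta(\bar y;d)$ and
$\theta'(\bar y;d)$ alternately. Since $I+J_\kappa$ is indiscernible, an
automorphism moves them to consecutive tuples from $I$. This contradicts the
dependence of $I$.
\end{proof}

\section{SOP versus stability}\label{sec:main}

For a tail $J$, define a relation on blocks by
\[
 S_J(A,A')\iff A+A'\text{ fills }J .
\]
Powers of $S_J$ refer to composition of relations. In the following proposition
$T$ is an arbitrary positive or continuous theory.

\begin{proposition}\label{prop:idempotent}
Let $I$ be a dependent indiscernible sequence which is cut by
$\varphi^-(x;y),\varphi^+(x;y)$. There are a tail $J$ and a partial type $\pi(x)$
over $IJ$ such that $S=S_J$ has the following properties.
\begin{enumerate}[(i)]
\item If $S(A,A')$, then there is $c'\models\pi$ such that $\varphi^-(c';y)$
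holds on $A$ and $\varphi^+(c';y)$ holds on $A'$.
\item If $S(A,A')$, $c'\models\pi$ and $\varphi^+(c';y)$ holds on $A$, then
$\varphi^+(c';y)$ holds on $A'$.
\item $S\subseteq S^2=S^3$.
\end{enumerate}
Consequently, $R=S^2$ is type-definable over $IJ$, has a chain indexed by $\Q$,
and satisfies $R\circ R=R$ and $R\cap R^{-1}=\varnothing$.
\end{proposition}

\begin{proof}
Let $c$ be a tuple at which $I$ is cut. We construct a chain of tails
$(J_k)_{k<\omega}$ and blocks $(K_k)_{k<\omega}$.

Some block on which $\varphi^+(c;y)$ holds fills the empty tail. Let $J_0$ be
given by Lemma~\ref{lem:stabilization}, applied to the empty tail and
$\Phi=\{\varphi^+(c;y_0)\}$. Put $\pi=\tp(c/IJ_0)$.

Given $J_k$, use Lemma~\ref{lem:limit} to choose blocks $K_k$ and $B_k$ such that
$K_k+B_k$ fills $J_k$. Let $\Phi_k$ consist of the conditions
\[
 \theta(\bar e,\bar k,y_0,\ldots,y_{m-1},\bar\jmath)\qquad(m\geqslant1),
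\]
where $\bar e,\bar k,\bar\jmath$ are increasing tuples from $I,K_k,J_k$
respectively, and $\theta\in p_n$ for the appropriate $n$. Since $K_k$ fills
$J_k$, for every block $A$ we have
\begin{equation}\label{eq:homogeneous}
 A\text{ is }\Phi_k\text{-homogeneous}\iff K_k+A\text{ fills }J_k .
\end{equation}
In particular, $B_k$ is $\Phi_k$-homogeneous and fills $J_k$. Let $J_{k+1}$ be
given by Lemma~\ref{lem:stabilization}, applied to $J_k$ and $\Phi_k$.

Let $J$ be the union of the tails $J_k$, and put $S=S_J$.

\begin{clm}\label{clm:separate}
Suppose that $S(A,A')$. Then the conclusion of \textup{(i)} holds. Moreover, for
every $k$ there is a block $K\equiv_{IJ_{k+1}}K_k$ such that $A+K$ and $K+A'$
both fill $J_k$.
\end{clm}

\begin{clmproof}
By Lemma~\ref{lem:stabilization}(i), there is a block $B$ which fills $J_0$ and
on which $\varphi^+(c;y)$ holds. Let $L$ be a block given by
Lemma~\ref{lem:limit} for $D=IBJ_0c$. Then $L+B$ fills $J_0$. Since
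$\varphi^-(c;y)$ holds on $I$, it holds on $L$. The sequence $A+A'$ also fills
$J_0$, so some automorphism over $IJ_0$ sends $L+B$ to $A+A'$. The image of $c$
is as required in (i).

Now fix $k$. By Lemma~\ref{lem:stabilization}(i) and \eqref{eq:homogeneous},
there is a block $B$ such that $B$ fills $J_{k+1}$ and $K_k+B$ fills $J_k$. Let
$L$ be a block given by Lemma~\ref{lem:limit} for $D=IBJ_{k+1}K_k$. Two
applications of Lemma~\ref{lem:limit}(ii) show that
\[
 L+B\text{ fills }J_{k+1},\qquad L+K_k\text{ fills }J_k .
\]
Some automorphism over $IJ_{k+1}$ sends $L+B$ to $A+A'$. Let $K$ be the image of
$K_k$. The automorphism fixes $I$ and $J_k$, so $A+K$ and $K+A'$ fill $J_k$.
\end{clmproof}

\begin{clm}\label{clm:propagate}
Statement \textup{(ii)} holds. Moreover, if $S(A,A')$, $K\equiv_{IJ_{k+1}}K_k$
and $K+A$ fills $J_k$, then $K+A'$ fills $J_k$.
\end{clm}

\begin{clmproof}
For (ii), apply an automorphism over $IJ_0$ which sends $c'$ to $c$. The image of
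$A+A'$ still fills $J_0$, so Lemma~\ref{lem:stabilization}(ii) for $J_0$ applies.

For the second statement, apply an automorphism over $IJ_{k+1}$ which sends $K$
to $K_k$. The image of $A+A'$ still fills $J_{k+1}$. By \eqref{eq:homogeneous},
the image of $A$ is $\Phi_k$-homogeneous. By
Lemma~\ref{lem:stabilization}(ii), so is the image of $A'$. Now use
\eqref{eq:homogeneous} again and apply the inverse automorphism.
\end{clmproof}

\begin{clm}\label{clm:idempotent}
$S\subseteq S^2=S^3$.
\end{clm}

\begin{clmproof}
Choose three blocks such that $C_0+C_1+C_2$ fills $J$. Then $S^2(C_0,C_2)$. Every
pair in $S$ is conjugate to $(C_0,C_2)$ over $IJ$. Hence $S\subseteq S^2$, and
therefore $S^2\subseteq S^3$.

Conversely, suppose that $S(A_0,A_1)$, $S(A_1,A_2)$ and $S(A_2,A_3)$. Fix $k$.
By Claim~\ref{clm:separate}, there is $K\equiv_{IJ_{k+1}}K_k$ such that $A_0+K$
and $K+A_1$ fill $J_k$. By Claim~\ref{clm:propagate}, $K+A_2$ fills $J_k$. By the
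same claim, $K+A_3$ fills $J_k$.

Consider the set of conditions on a block $Y$ which says that $A_0+Y$ and $Y+A_3$
fill $J$. Each finite part of it mentions only terms of some $J_k$, and we have
just shown that such a part is satisfiable. By compactness, $S^2(A_0,A_3)$.
\end{clmproof}

This proves (i)--(iii). The relation $R=S^2$ is a projection of a set
type-definable over $IJ$, so it is type-definable over $IJ$. By (iii),
$R\circ R=S^4=S^3=R$.

Suppose that $R(A,A)$, and choose $K$ with $S(A,K)$ and $S(K,A)$. By (i), there
is $c'\models\pi$ such that $\varphi^-(c';y)$ holds on $A$ and $\varphi^+(c';y)$
holds on $K$. By (ii), $\varphi^+(c';y)$ also holds on $A$, a contradiction. Thus
$R$ is irreflexive. Since it is transitive, $R\cap R^{-1}=\varnothing$.

Finally, take a sequence which fills $J$ and is indexed by $\Q\times\omega$,
ordered lexicographically. It is a concatenation of blocks $(A_i)_{i\in\Q}$. For
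$i<j$ we have $S(A_i,A_j)$, and hence $R(A_i,A_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro} and
Theorem~\ref{thm:positive}]
If $T$ is NIP and has OP, Lemma~\ref{lem:start} provides a dependent sequence
which is cut. Proposition~\ref{prop:idempotent} then gives the relation $R$ of
Proposition~\ref{prop:intro}, and $R$ witnesses SOP. The converse implication in
Theorem~\ref{thm:positive} is Lemma~\ref{lem:easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication from (ii) to (i) follows from
Proposition~\ref{prop:equivalence} and Lemma~\ref{lem:easy}. It remains to prove
the last assertion, which gives the converse.

Since $\varphi(x;y)$ is unstable, there are $r<s$ such that the conditions
$\varphi\leqslant r$ and $\varphi\geqslant s$, taken in one of the two orders,
witness OP. Call them $\varphi^+$ and $\varphi^-$. By Lemma~\ref{lem:start} they
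cut a dependent sequence $I$. Take $J,\pi,S,R$ from
Proposition~\ref{prop:idempotent}, and blocks $(A_i)_{i\in\Q}$ with $S(A_i,A_j)$
for $i<j$. For a block of variables $Y=(y_n)_{n<\omega}$, put
\[
 P(x;Y)=\pi(x)\cup\{\varphi^+(x;y_n):n<\omega\},\qquad
 N(x;Y)=\{\varphi^-(x;y_n):n<\omega\}.
\]
These define disjoint sets. Two applications of
Proposition~\ref{prop:idempotent}(ii) show that $P(c;A)$ and $R(A,A')$ imply
$P(c;A')$. Let $\psi(x;Y)$ be the predicate over $IJ$ given by
Lemma~\ref{lem:separation}. Then $\psi(x;A_i)\leqslant\psi(x;A_j)$ for all $x$
whenever $i<j$.

Fix $i\in\Q$. For each $j_0<i$, Proposition~\ref{prop:idempotent}(i) gives $c$
with $\psi(c;A_{j_0})=0$ and $\psi(c;A_i)=1$. By monotonicity, $\psi(c;A_j)=0$
for all $j\leqslant j_0$, and $\psi(c;A_j)=1$ for all $j\geqslant i$. By
compactness, there is $c_i$ such that $\psi(c_i;A_j)$ is $0$ for all $j<i$ and is
$1$ for all $j\geqslant i$.

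Write $\psi$ as an instance of a parameter-free predicate at a countable tuple
$d$, and put $b_i=A_id$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
Take $\psi$, $c_i$ and $b_i$ from Theorem~\ref{thm:main}. The sort of canonical
parameters of $\psi$ carries a predicate symbol $P_\psi$ with
$P_\psi(x;[b])=\psi(x;b)$ \cite[Section~5]{BU10}. For natural numbers $i<j$ we
have $P_\psi(x;[b_i])\leqslant P_\psi(x;[b_{i+1}])$ for all $x$, and
\[
 P_\psi(c_j;[b_i])+1\leqslant P_\psi(c_{i+1};[b_j]).
\]
This is \cite[Definition~3.3]{Kha22} with $\varepsilon=1$.
\end{proof}

Proposition~\ref{prop:idempotent} uses NIP only along one sequence. We therefore
also obtain a local form of the dichotomy, in which $T$ may have IP.

\begin{cor}\label{cor:local}
In a positive or continuous theory without SOP, every dependent indiscernible
sequence is an indiscernible set.
\end{cor}
\begin{proof}
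Suppose that some $p_n$ is not invariant under permutations of its variables.
Then it is not invariant under some transposition of adjacent variables. By
Fact~\ref{fact:monster}(iii), there are contradictory conditions $\theta,\theta'$
such that
\[
 \theta(\bar h,a,a',\bar h')\wedge\theta'(\bar h,a',a,\bar h')
\]
holds for every realization $(\bar h,a,a',\bar h')$ of $p_n$.

Choose an indiscernible sequence $\bar h+I+(e)+A+\bar h'$ with the same types
$p_m$ as the given one, where $I$ and $A$ are blocks. Then $I$ is dependent. The
condition $\theta'(\bar h,e,y,\bar h')$ holds on $I$, and
$\theta(\bar h,e,y,\bar h')$ holds on $A$. So $I$ is cut at
$c=(\bar h,e,\bar h')$, and Proposition~\ref{prop:idempotent} gives SOP.
\end{proof}

\begin{remark}\label{rem:classical}
For a classical theory, parts (i) and (ii) of
Proposition~\ref{prop:idempotent} already recover Shelah's theorem. By
compactness, (ii) holds with $\pi$ replaced by one formula $\pi_0$, assuming
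$\varphi^+$ only at the first $m$ terms of $A$. The formulas
$\pi_0(x)\wedge\bigwedge_{n<m}\varphi^+(x;y_n)$ then strictly increase along the
blocks $A_i$.

In continuous logic, compactness says only that a sufficiently small error in
the hypothesis of (ii) causes a small error in its conclusion. This does not
control long $S$-paths. The equality $S^2=S^3$ is what makes the transitive
closure of $S$ type-definable, so that Fact~\ref{fact:nachbin} applies.
\end{remark}

\appendix
\section{Randomizations have no linear orders}\label{app:linear}

Simon proved that every unstable classical NIP theory has an infinite linear
quasi-order whose strict part is type-definable \cite{Sim21}. We show that the
order in Theorem~\ref{thm:main} cannot be made linear, either in this sense or
in the sense that the quasi-order itself is type-definable.

Let $T$ be a complete one-sorted classical theory with infinite models, and let
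$T^R$ be its Keisler randomization. We use two facts from
\cite[Section~2]{BK09}. First, elements of either sort can be glued along an
event. Second, by quantifier elimination, the type of a tuple is determined by
the probabilities of the Boolean combinations of its event coordinates and of the
events that classical formulas hold of its random coordinates.

The randomization of the theory of dense linear orders is unstable, and it is
NIP by \cite{BY09}. Hence the following proposition gives the required example.

\begin{proposition}\label{prop:nolinear}
Let $X$ be a $C$-type-definable set of tuples in a monster model of $T^R$, and
let $\preccurlyeq$ be a total preorder on $X$ with strict part $\prec$. If either
$\preccurlyeq$ or $\prec$ is type-definable over $C$, then $X$ contains no
infinite, strictly increasing $C$-indiscernible sequence.
\end{proposition}

\begin{proof}
Suppose that $a_0\prec a_1\prec a_2\prec a_3$ begin such a sequence. By
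atomlessness and saturation, there is an increasing family of events
$(E_t)_{t\in[0,1]}$, with $\mathbb P(E_t)=t$, each independent of the algebra of
events defined over $Ca_0a_1a_2a_3$. Let $c_t$ agree with $a_3$ on $E_t$ and
with $a_0$ off $E_t$. Then $c_0=a_0$ and $c_1=a_3$, and each coordinate of $c_t$
is a $1$-Lipschitz function of $t$.

If $F(u;d)$ is one of the Boolean combinations above and $d$ is a tuple from
$Ca_1a_2$, independence gives
\[
 \mathbb P\bigl(F(c_t;d)\bigr)
 =t\,\mathbb P\bigl(F(a_3;d)\bigr)+(1-t)\,\mathbb P\bigl(F(a_0;d)\bigr).
\]
By indiscernibility and quantifier elimination,
\begin{equation}\label{eq:mix}
 c_t\equiv_Ca_0,\qquad c_ta_1\equiv_Cc_ta_2 .
\end{equation}
In particular, $c_t\in X$. Write $\sim$ for the equivalence relation associated
with $\preccurlyeq$.

Suppose that $\preccurlyeq$ is type-definable over $C$. The sets
$\{t:c_t\preccurlyeq a_1\}$ and $\{t:a_1\preccurlyeq c_t\}$ are closed and
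nonempty, and they cover $[0,1]$. By connectedness, $c_t\sim a_1$ for some $t$.
By \eqref{eq:mix}, also $c_t\sim a_2$. This contradicts $a_1\prec a_2$.

Suppose instead that $\prec$ is type-definable over $C$. The set
$\{(s,t):c_s\prec c_t\}$ is closed in $[0,1]^2$ and misses the diagonal. So there
is $\delta>0$ such that $c_s\sim c_t$ whenever $|s-t|<\delta$. By transitivity,
$a_0=c_0\sim c_1=a_3$, again a contradiction.
\end{proof}

\end{document}
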